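\documentclass[runningheads,10pt]{llncs}
\usepackage{amsmath,amssymb,booktabs}

\newtheorem{clm}{Claim}
\newcommand{\asm}{\textup{\textsc{ASM}}}
\newcommand{\Wone}{\textup{\textsf{W[1]}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\pref}[1]{\langle #1\rangle}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\bp}{bp}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\tl}{tl}
\DeclareMathOperator{\nxt}{next}
\DeclareMathOperator{\prv}{prev}
\DeclareMathOperator{\lnk}{link}
\DeclareMathOperator{\Pre}{Pre}

\begin{document}

\title{Almost Stable Marriage Is W[1]-Complete under Master Lists, Already for One Additional Pair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Almost Stable Marriage Is W[1]-Complete under Master Lists}
\institute{}
\maketitle

\begin{abstract}
With incomplete preference lists, a stable matching can be much smaller than a maximum matching. The \textsc{Almost Stable Marriage} problem (\asm) asks for a matching that exceeds a stable matching by $t$ edges and has at most $k$ blocking edges. Gupta, Jain, Roy, Saurabh and Zehavi proved it \Wone-hard with respect to $k+t$ on graphs of bounded degree. We show that $t$ need not grow: \asm\ is \Wone-hard with respect to $k$ for $t=1$, maximum degree three and master lists on both sides. The same holds for approximation within a factor $N^{1-\varepsilon}$, where $N$ is the number of agents. We then prove a matching upper bound. If at least one side has a master list, or more generally if the preferences are acyclic, then \asm\ belongs to \Wone, for arbitrary $t$ and arbitrary degree. The proof rests on a decomposition of the computations of a comparator network on sparse inputs. Finally, for $t=1$ and degree three, the coefficient of $k$ in the exponent of the running time is at least that of \textsc{Clique}. Membership in \Wone\ for unrestricted preferences remains open.
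\end{abstract}

\section{Introduction}

A clearing house that assigns doctors to hospitals, or students to colleges, would like its assignment to be both stable and large. Stability can always be achieved~\cite{GS62}, but it leaves no freedom in the size, because all stable matchings cover the same agents~\cite{GS85}. To place even one more pair, the clearing house has to accept some blocking edges. It is then natural to ask how few will do. Gupta, Jain, Roy, Saurabh and Zehavi~\cite{GJRSZ} studied this question in the following form.

\medskip
\noindent\fbox{\begin{minipage}{.96\textwidth}
\textsc{Almost Stable Marriage} (\asm)\\
\textbf{Input:} A bipartite graph $G=(A\cup B,E)$ on $N$ vertices, for each vertex a strict ranking of its neighbors, and integers $k,t\ge 0$.\\
\textbf{Question:} Is there a matching with at most $k$ blocking edges and at least $|\mu|+t$ edges, where $\mu$ is a stable matching?
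\end{minipage}}
\medskip

Their main theorem states that \asm\ is \Wone-hard with respect to $k+t$ when the maximum degree is four; the conference version lowers the degree to three. They also note that the hardness persists under master lists. Chen, Roy and Simola~\cite{CRS} later ruled out approximation within any computable function of $k$, using long preference lists. In these reductions $t$ grows with $k$, and both are quadratic in the size of the clique being encoded. This leaves three questions. Is the problem tractable when only one more pair is wanted? Is \Wone\ the right class? How large must the exponent of the running time be?

Let $\opt_t$ denote the least number of blocking edges of a matching of size at least $|\mu|+t$. Our first result answers the first question.

\begin{theorem}\label{thm:hard}
Fix an integer $t\ge1$ and a real $0<\varepsilon<1$. It is \textup{\textsf{NP}}-hard, and \Wone-hard with respect to $k$, to distinguish $\opt_t\le k$ from $\opt_t>N^{1-\varepsilon}k$. This holds even if the maximum degree is three, both sides have master lists, and a stable matching leaves exactly $2t$ vertices unmatched.
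\end{theorem}

None of the three numbers can be improved. For $t=0$ the problem is trivial. For maximum degree two, the components are paths and cycles, and whether an edge blocks depends only on that edge and the adjacent ones, so dynamic programming applies. For maximum degree three and $t\geq1$, any maximum matching is a $\frac32N$-approximation.

We prove Theorem~\ref{thm:hard} by arranging $k$ selection gadgets in series, so that a single augmenting path must make all $k$ choices. Each choice costs one blocking edge. The edges that test the choices against each other point backwards along the series, and therefore lie in no perfect matching.

The second question is harder. One can guess the blocking edges and run the Gale--Shapley algorithm on the rest of the graph, but this only places \asm\ in \textsf{W[P]}. Under master lists, the verification amounts to computing a greedy matching, which is complete for the class of comparator circuits~\cite{MS92,CFL14}. Moreover, a single deleted edge can affect an unbounded number of later decisions. We show that this verification can nevertheless be replaced by a number of table lookups that depends only on $k$. We call the preferences \emph{acyclic} if all of them are induced by one linear order of the edges. This is the case whenever one side has a master list.

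\begin{theorem}\label{thm:member}
On instances with acyclic preferences, \asm\ parameterized by $k$ belongs to \Wone. No bound on $t$ or on the degree is needed.
\end{theorem}

\begin{corollary}\label{cor:complete}
For every fixed $t\ge1$, \asm\ parameterized by $k$ is \Wone-complete on instances with a master list on one side or on both sides. It remains so when the maximum degree is three.
\end{corollary}

To prove Theorem~\ref{thm:member}, we follow the difference between $\mu$ and a solution while the edges are scanned from best to worst. This difference behaves like at most $2k$ tokens moving through a comparator network. A token may be deflected by the others many times, so its route can depend on all of them. The main step, Lemma~\ref{lem:tracks}, computes a family of $2^{\OO(k\log k)}N^{\OO(1)}$ partial routes such that every computation is assembled from $2^{\OO(k\log k)}$ of them. These pieces can then be guessed and checked in pairs.

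We turn to the third question. For bounded degree, exhaustive search takes time $2^{\OO(k)}N^{k+\OO(1)}$. The Exponential Time Hypothesis and the $k$-Clique Hypothesis have both been refuted in recent preprints (see the account in~\cite[Section~1.3]{Unified}), so we state our lower bound as a reduction. Here we do not assume master lists.

\begin{theorem}\label{thm:exponent}
Suppose that \asm\ with $t=1$ and maximum degree three can be solved in time $f(k)N^{\alpha k+\beta}$, for constants $\alpha>0$ and $\beta\geq 0$. Then for every $\delta>0$ and all sufficiently large $K$, a $K$-clique in an $n$-vertex graph can be detected in time $\OO(n^{(\alpha+\delta)K})$.
\end{theorem}

Our classification stops short of arbitrary preferences. For these we prove neither membership in \Wone\ nor hardness for a larger class.

\smallskip
\noindent\textbf{Related Work:}
Bir\'o, Manlove and Mittal~\cite{BMM10} introduced the problem of minimizing the number of blocking edges among maximum matchings. Hamada, Iwama and Miyazaki~\cite{HIM09} showed that it is \textsf{NP}-hard to approximate within $N^{1-\varepsilon}$ for lists of length three. Theorem~\ref{thm:hard} extends this bound to fixed-parameter algorithms, and to instances in which a stable matching is one edge short of perfect.

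Mnich and Schlotter~\cite{MS20} minimize the number of blocking edges among matchings that cover prescribed agents. They prove \Wone-hardness with master lists and lists of length three. Their problem becomes polynomial-time solvable when both the number of prescribed agents and the list length are constants, in contrast with Theorem~\ref{thm:hard}. For the roommates version, see~\cite{CHSY18}, and for an objective that counts blocking edges per agent, see~\cite{GM26}. We know of no earlier result that places a hard case of \asm\ in a level \textsf{W[$i$]} of the \textsf{W}-hierarchy.

Several of our ingredients are borrowed. Selection trees and edges that block only under conflicting choices appear in~\cite{GJRSZ,MS20}. Gaps are created by repeating such conflicts in~\cite{HIM09,CRS}. Treating small cliques as single objects goes back to Ne\v{s}et\v{r}il and Poljak~\cite{NP85}. Acyclic preferences are the strict case of the globally ranked pairs of~\cite{ALMO08}, and the connection between greedy matching and comparators is from~\cite{MS92,CFL14}. The proof of Lemma~\ref{lem:tracks} uses the idea of heavy-path decomposition~\cite{ST83} together with range trees of large branching factor~\cite{BM80}.

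\section{Preliminaries}

\noindent\emph{Sets.} We write $[\ell]=\{1,\dots,\ell\}$, and $X\triangle Y$ for the symmetric difference. An \emph{interval} is a nonempty set of consecutive integers, and $[0,m]=\{0,\dots,m\}$.

\smallskip
\noindent\emph{Graphs and preferences.} The vertices of $A$ are \emph{men} and those of $B$ are \emph{women}. A preference list is written $\pref{\cdot,\cdot}$, best first. An edge $uv\notin\eta$ \emph{blocks} a matching $\eta$ if each of $u,v$ is unmatched or prefers the other to its partner. We write $\bp(\eta)$ for the set of blocking edges and $V(\eta)$ for the set of covered vertices.

One side has a \emph{master list} if all its preference lists are restrictions of one linear order of the other side. The preferences are \emph{acyclic} if the edges have an ordering $e_1,\dots,e_m$ in which every vertex prefers its earlier edges to its later ones. Such an ordering, if it exists, is found by topological sorting. If the women follow a master list, we get one by sorting the edges first by the rank of the man and then by his own preference.

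Given such an ordering and a set $D\subseteq E$, let $\eta_D$ be the following greedy matching: scan $e_1,\dots,e_m$, and take $e_\tau$ if $e_\tau\notin D$ and neither endpoint is covered so far.

\begin{proposition}\label{prop:greedy}
Let the preferences be acyclic. Then $\bp(\eta_D)\subseteq D$ for every $D\subseteq E$, and $\eta=\eta_{\bp(\eta)}$ for every matching $\eta$. In particular, $\eta_\emptyset$ is the unique stable matching.
\end{proposition}
\begin{proof}
An edge outside $D\cup\eta_D$ has an endpoint that is covered by an earlier edge of $\eta_D$, so it does not block.

Now let $D=\bp(\eta)$, and suppose that $\eta$ and $\eta_D$ agree on $e_1,\dots,e_{\tau-1}$. If an earlier edge of these matchings covers an endpoint of $e_\tau$, then $e_\tau$ lies in neither. Otherwise $e_\tau$ lies in $\eta$ exactly when it does not block $\eta$, that is, exactly when the scan takes it. \qed
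\end{proof}

\noindent\emph{Parameterized complexity.} In \textsc{Multicolored Clique} we are given a graph $H$ and a partition $V_1,\dots,V_k$ of its vertices, and we ask for a clique with one vertex in each part. This problem is \textsf{NP}-hard, and \Wone-hard with respect to $k$~\cite{FHRV09}. For membership we use the following characterization. A first-order sentence is \emph{existential} if it has the form $\exists x_1\dots\exists x_\ell\,\psi$ with $\psi$ quantifier-free.

\begin{proposition}[\cite{FG06}]\label{prop:mc}
Deciding whether a given finite relational structure satisfies a given existential sentence $\varphi$, parameterized by the length of $\varphi$, is \Wone-complete under fixed-parameter many-one reductions.
\end{proposition}

\section{\Wone-hardness of \asm}

Theorems~\ref{thm:hard} and~\ref{thm:exponent} come from one construction, whose input we call a \emph{link system}. It consists of pairwise disjoint sets $X_1,\dots,X_k,R_1,\dots,R_k$ and a list of \emph{links} numbered $1,\dots,\Lambda$, in which repetitions are allowed. The sets $X_i$ are nonempty and their elements are \emph{items}. The elements of the sets $R_j$ are \emph{relays}. We put $X=\bigcup_iX_i$ and $R=\bigcup_jR_j$. A link is an ordered pair that belongs, for some $j\in[k]$, to one of
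\[
X_j\times X_i\ \ (i<j),\qquad X_j\times R_j,\qquad R_j\times X_i\ \ (i<j).
\]
A \emph{selection} $S$ consists of exactly one item from each $X_i$ and any set of relays. It \emph{violates} a link $(x,y)$ if $x\in S$ and $y$ is either an item in $S$ or a relay not in $S$.

\begin{lemma}\label{lem:construction}
From a link system one can construct in polynomial time a bipartite graph $G$ with preferences such that the following hold.
\begin{enumerate}
\item[(i)] $G$ has maximum degree at most three and $N\le 10|X|+4|R|+4\Lambda$ vertices.
\item[(ii)] A stable matching leaves exactly two vertices unmatched.
\item[(iii)] The perfect matchings correspond bijectively to the selections. If a selection violates $\nu$ links, then its matching has exactly $k+\nu$ blocking edges.
\item[(iv)] If there are no relays, then both sides have master lists.
\end{enumerate}
\end{lemma}

\noindent\textbf{Construction.}
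We first build a digraph with a source $s$ and a sink $z$. Each other node is \emph{early}, a \emph{pivot}, or \emph{late}.
\begin{itemize}
\item Each link $\ell$ has two nodes $\tl(\ell)$ and $\hd(\ell)$, joined by the \emph{link arc} from $\tl(\ell)$ to $\hd(\ell)$. The node $\tl(\ell)$ is late. The node $\hd(\ell)$ is early if $\ell$ ends at an item, and late if it ends at a relay.
\end{itemize}
All remaining arcs are \emph{main arcs}.
\begin{itemize}
\item Each item $x$ has a directed path $P_x$. It visits the nodes $\hd(\ell)$ of the links ending at $x$ in decreasing order of $\ell$, then a new pivot, and then the nodes $\tl(\ell)$ of the links starting at $x$ in increasing order of $\ell$.
\item Each relay has a directed cycle. It passes, in any order, through two new late nodes, the nodes $\hd(\ell)$ of the links ending at the relay, and the nodes $\tl(\ell)$ of the links starting there.
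\item Each $i\in[k]$ has two full binary trees, each with one leaf per item of $X_i$. The \emph{out-tree} consists of early nodes and is directed away from its root. The \emph{in-tree} consists of late nodes and is directed towards its root. For $x\in X_i$, we add an arc from its leaf in the out-tree to the first node of $P_x$, and an arc from the last node of $P_x$ to its leaf in the in-tree. The two trees and these paths form \emph{gadget $i$}.
\item We add an arc from $s$ to the root of the first out-tree. For $i<k$, we add an arc from the root of in-tree $i$ to the root of out-tree $i+1$. Finally, we add an arc from the root of the last in-tree to $z$.
\end{itemize}

The graph $G$ has a man $a_v$ for every node $v\ne z$ and a woman $b_v$ for every node $v\ne s$. It has an edge $a_ub_v$ for every arc $uv$, and it has the edges of the matching
\[
\mu=\{a_vb_v : v\ne s,z\}.
\]

Let $\nxt(v)$ be the list of women $b_w$ such that $vw$ is a main arc, and let $\prv(v)$ be the list of men $a_u$ such that $uv$ is a main arc. Define $\lnk^+(v)$ and $\lnk^-(v)$ in the same way from the link arcs leaving and entering $v$; they may be empty. One of these four lists has two entries only at an inner node of a tree, where the entries belong to its children. To order them, we fix for each tree a linear order of its nodes by decreasing depth. The preferences are given in Table~\ref{tab:pref}. The vertices $a_s$ and $b_z$ have one neighbor each.

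\begin{table}[t]
\centering
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\toprule
node $v$ & list of the man $a_v$ & list of the woman $b_v$\\
\midrule
early & $\pref{\nxt(v),\,b_v}$ & $\pref{a_v,\,\lnk^-(v),\,\prv(v)}$\\
pivot & $\pref{b_v,\,\nxt(v)}$ & $\pref{a_v,\,\prv(v)}$\\
late & $\pref{b_v,\,\lnk^+(v),\,\nxt(v)}$ & $\pref{\prv(v),\,\lnk^-(v),\,a_v}$\\
\bottomrule
\end{tabular}
\smallskip
\caption{Preference lists in the proof of Lemma~\ref{lem:construction}.}\label{tab:pref}
\end{table}

Tree nodes meet no link arc, and every other node meets at most one. Hence all in-degrees and out-degrees are at most two, and $G$ has maximum degree at most three. Apart from $s$ and $z$ there are $5|X|+2|R|+2\Lambda-2k$ nodes. This proves~(i).

\medskip
\noindent\textbf{Correctness.} The next four claims prove (ii), (iii) and (iv).

\begin{clm}\label{clm:stable}
The matching $\mu$ is stable and leaves exactly $a_s$ and $b_z$ unmatched.
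\end{clm}
\begin{proof}
Suppose that the edge of an arc $uv$ blocks $\mu$. By Table~\ref{tab:pref}, $u$ is early or equal to $s$, and $v$ is late or equal to $z$. But every arc leaving $s$ or an early node ends at an early node or a pivot. \qed
\end{proof}

\begin{clm}\label{clm:perfect}
No perfect matching uses the edge of a link arc, and the perfect matchings correspond bijectively to the selections.
\end{clm}
\begin{proof}
A perfect matching is determined by the set $F$ of arcs whose edges it uses. The possible sets $F$ are exactly those that consist of an $s$--$z$ path and some cycles, all node-disjoint. Thus, for every node set $Q$ that contains $s$ but not $z$, the number of arcs of $F$ leaving $Q$ is one more than the number entering $Q$.

For $j\in[k]$, let $Q_j$ consist of $s$, the gadgets $1,\dots,j-1$, and the cycles of the relays in $R_1,\dots,R_{j-1}$. Let $Q'_j$ consist of $Q_j$ and the cycles of the relays in $R_j$. Only one arc leaves $Q_j$, namely the main arc into gadget $j$, and the same is true of $Q'_j$. So no arc of $F$ enters either set. However, the arc of a link that starts in $R_j$ enters $Q_j$, and the arc of a link that starts in $X_j$ enters $Q'_j$. Hence $F$ contains no link arc.

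An $s$--$z$ path of main arcs traverses exactly one path $P_x$ in each gadget, and each choice of these items determines one such path. The only cycles of main arcs are the relay cycles. This gives the bijection. \qed
\end{proof}

\begin{clm}\label{clm:blocking}
Let $\eta$ be the perfect matching of a selection $S$. Its blocking edges are the edges $a_vb_v$ at the pivots of the $k$ selected items, and the edges of the links that $S$ violates.
\end{clm}
\begin{proof}
Let $F$ be as above, and call a node \emph{active} if it meets an arc of $F$. At an inactive node $v$ we have $a_vb_v\in\eta$. At an active node $v\neq s,z$, the man $a_v$ is matched into $\nxt(v)$ and the woman $b_v$ into $\prv(v)$. There are three kinds of edges outside $\eta$.

Consider first $a_vb_v$ for an active node $v$. If $v$ is early, then $a_v$ prefers his partner. If $v$ is late, then $b_v$ prefers hers. If $v$ is a pivot, the edge blocks.

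Consider next a main arc $uv\notin F$. If both $u$ and $v$ are inactive, then its edge does not block, because $\mu$ is stable. If $u$ is active, then two main arcs leave $u$, so $v$ is a child of $u$ in an out-tree. Then $v$ is early and inactive, and $b_v$ has her first choice. Symmetrically, if $v$ is active, then $u$ is a child of $v$ in an in-tree. Then $u$ is late and inactive, and $a_u$ has his first choice.

Finally, consider a link arc $uv$. As $u$ is late, $a_u$ prefers $b_v$ to his partner exactly when $u$ is active. The woman $b_v$ prefers $a_u$ to her partner exactly when $v$ is early and active, or late and inactive. Both conditions hold exactly when $S$ violates the link. \qed
\end{proof}

\begin{clm}\label{clm:master}
If there are no relays, then both sides have master lists.
\end{clm}
\begin{proof}
Order the men as follows, using the fixed order inside each tree:
\[
\text{pivots};\quad a_{\hd(1)},a_{\tl(1)},\dots,a_{\hd(\Lambda)},a_{\tl(\Lambda)};\quad \text{out-trees};\quad\text{in-trees};\quad a_s .
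\]
We check the list of each woman $b_v$. If $v$ is a pivot, then $a_v$ precedes her other neighbor. If $v=\hd(\ell)$, her list is $\pref{a_{\hd(\ell)},a_{\tl(\ell)},a_u}$, where $u$ is a leaf of an out-tree or $u=\hd(\ell')$ with $\ell'>\ell$. If $v=\tl(\ell)$, her list is $\pref{a_u,a_v}$, where $u$ is a pivot or $u=\tl(\ell')$ with $\ell'<\ell$. If $v$ lies in an out-tree, her list is $\pref{a_v,a_u}$, where $u$ is the parent of $v$, the root of an in-tree, or $s$. If $v$ lies in an in-tree, her list consists of the men of its children, or of the last node of a path $P_x$, followed by $a_v$. Each of these lists respects the order.

Reversing all arcs and exchanging men with women, early with late, and $\hd$ with $\tl$ turns this argument into one for the lists of the men. They respect the order
\[
\text{pivots};\quad b_{\tl(1)},b_{\hd(1)},\dots,b_{\tl(\Lambda)},b_{\hd(\Lambda)};\quad \text{in-trees};\quad\text{out-trees};\quad b_z .
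\]
This proves the claim, and with it Lemma~\ref{lem:construction}. \qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}

Let $(H,V_1,\dots,V_k)$ be an instance of \textsc{Multicolored Clique} on $n$ vertices. We may assume that $k\ge2$, that all parts are nonempty, and, after adding isolated vertices, that $n\ge t$. Put
\[
L=(32n^3)^{\lceil1/\varepsilon\rceil}.
\]
Take $X_i=V_i$ and no relays. For each non-adjacent pair $u\in V_j$, $v\in V_i$ with $i<j$, add $L$ copies of the link $(u,v)$. Apply Lemma~\ref{lem:construction}.

Next, add $t-1$ disjoint paths on four vertices, in which the two middle vertices rank each other first. The stable matching of such a path is its middle edge, and its perfect matching has exactly one blocking edge. The maximum degree and the master lists are preserved. A stable matching of the whole graph leaves $2t$ vertices unmatched, so the matchings that are larger by $t$ are exactly the perfect ones.

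\smallskip
\noindent\textbf{Parameter:} We set $k'=k+t-1$.

\smallskip
If $H$ has a multicolored clique, then some selection violates no link, and $\opt_t=k'$. Otherwise every selection violates at least $L$ links, and $\opt_t>L$. Since $N\le 10n+2Ln^2+4t\le16Ln^2$ and $k'\le2n$, we have
\[
k'N^{1-\varepsilon}\le 2n\cdot16n^2\cdot L^{1-\varepsilon}\le L .
\]
For fixed $t$ and $\varepsilon$, the reduction takes polynomial time. \qed

\smallskip
Theorem~\ref{thm:hard} also applies to the local search variant of~\cite{GJRSZ}, in which $|\mu\triangle\eta|\le q$ is required in addition: take $q=N$.

\subsection{Proof of Theorem~\ref{thm:exponent}}

Fix a positive integer $c$ with $\alpha/c\le\delta/2$. Let $H$ be an $n$-vertex graph, and put $k=\lceil K/c\rceil$. After adding $ck-K<c$ universal vertices, our task is to detect a clique of size $ck$. We may assume that $H$ has a clique of size $c$.

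Let each $X_i$ be a copy of the set of all $c$-cliques of $H$, and let each $R_j$ be a copy of $V(H)$. We add two kinds of links:
\begin{itemize}
\item $(x,u)\in X_j\times R_j$, whenever $u\in x$;
\item $(u,y)\in R_j\times X_i$ for $i<j$, unless $u$ is adjacent to every vertex of $y$.
\end{itemize}
Note that the second kind includes the case $u\in y$.

Given a clique of size $ck$, split it into $c$-cliques $x_1,\dots,x_k$. For each $j$, select $x_j$ from $X_j$ and the vertices of $x_j$ from $R_j$. No link is violated. Conversely, suppose that a selection with items $x_1,\dots,x_k$ violates no link. By the links of the first kind, it contains the relays in $R_j$ of all vertices of $x_j$. By the links of the second kind, each of these vertices is adjacent to all of $x_i$, for every $i<j$. So $x_1,\dots,x_k$ are disjoint and their union is a clique.

By Lemma~\ref{lem:construction}, $H$ has a clique of size $ck$ if and only if $\opt_1\le k$. For fixed $K$, the instance has $N=\OO(n^{c+1})$ vertices and is built in time $n^{\OO(c)}$. The assumed algorithm solves it in time $\OO(n^{(c+1)(\alpha k+\beta)})$, and
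\[
(c+1)(\alpha k+\beta)\le(\alpha+\delta/2)(K+c)+(c+1)\beta .
\]
For sufficiently large $K$, the total time is $\OO(n^{(\alpha+\delta)K})$. \qed

\section{Membership in \Wone}

In this section we prove Theorem~\ref{thm:member}. Fix an ordering $e_1,\dots,e_m$ of the edges that induces the preferences, and let $\mu=\eta_\emptyset$. By Proposition~\ref{prop:greedy}, we must decide whether $|\eta_D|\ge|\mu|+t$ for some set $D$ of at most $k$ edges. The case $k=0$ is trivial, so let $k\ge1$.

The reduction has three phases. The first expresses the effect of $D$ as a computation of a comparator network. The second computes a family of pieces from which all such computations are assembled. The third writes an existential sentence that guesses and verifies the pieces.

\medskip
\noindent\textbf{Phase I: The Difference Network}
\smallskip

A \emph{network} on an interval $I$ of \emph{times} has pairwise disjoint finite sets $W_\tau$, $\tau\in I$, of \emph{positions}, and has \emph{gates} between consecutive times. A gate between $\tau-1$ and $\tau$ has one or two \emph{inputs} in $W_{\tau-1}$ and an ordered list of equally many \emph{outputs} in $W_\tau$. Whenever $\tau-1,\tau\in I$, each position of $W_{\tau-1}$ is an input of exactly one gate, and each position of $W_\tau$ is an output of exactly one gate.

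The \emph{successor} of a set $Y\subseteq W_{\tau-1}$ consists of the first $j$ outputs of every gate that has exactly $j$ inputs in $Y$. A \emph{run} on an interval $J\subseteq I$ is a sequence of sets $Y_\tau\subseteq W_\tau$, $\tau\in J$, each the successor of the previous one. These sets have the same size, which we call the number of \emph{tokens}.

A \emph{track} on $J$ is a sequence of positions $y_\tau\in W_\tau$, $\tau\in J$, in which consecutive positions are an input and an output of the same gate. It is a \emph{solo track} if it always takes the first output. We identify runs and tracks with their sets of positions. The following facts are immediate.
\begin{itemize}
\item A solo track is determined by its interval and its first position.
\item Two solo tracks on the same interval that meet stay together afterwards.
\item A solo track that meets a run on the same interval stays in it afterwards.
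\end{itemize}

For a matching $\eta$ and $\tau\in[0,m]$, let $C_\tau(\eta)$ be the set of vertices covered by $\eta\cap\{e_1,\dots,e_\tau\}$. For $D\subseteq E$, define
\[
Z_\tau=C_\tau(\eta_D)\,\triangle\,C_\tau(\mu).
\]
Then $Z_0=\emptyset$, and
\begin{equation}\label{eq:size}
2\bigl(|\eta_D|-|\mu|\bigr)=|Z_m\setminus V(\mu)|-|Z_m\cap V(\mu)| .
\end{equation}

Call $e_\tau=uv$ \emph{free}, \emph{mixed} or \emph{covered} if $C_{\tau-1}(\mu)$ contains, respectively, none, one or both of its endpoints. The free edges are the edges of $\mu$. For a mixed edge, we name the endpoints so that $v\in C_{\tau-1}(\mu)$. The sets $Z_{\tau-1}$ and $Z_\tau$ agree outside $\{u,v\}$. On $\{u,v\}$ they are related in one of two ways.
\begin{itemize}
\item If $e_\tau\in D$, then $Z_\tau=Z_{\tau-1}\triangle\{u,v\}$ when $e_\tau$ is free, and $Z_\tau=Z_{\tau-1}$ otherwise. We call this a \emph{skipping step}.
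\item If $e_\tau\notin D$, then the greedy rule gives Table~\ref{tab:step}. We call this a \emph{regular step}.
\end{itemize}

\begin{table}[t]
\centering
\begin{tabular}{l@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
\toprule
$Z_{\tau-1}\cap\{u,v\}$ & $\emptyset$ & $\{u\}$ & $\{v\}$ & $\{u,v\}$\\
\midrule
$e_\tau$ free & $\emptyset$ & $\{v\}$ & $\{u\}$ & $\emptyset$\\
$e_\tau$ mixed & $\emptyset$ & $\{u\}$ & $\{u\}$ & $\{u,v\}$\\
$e_\tau$ covered & $\emptyset$ & $\{u\}$ & $\{v\}$ & $\emptyset$\\
\bottomrule
\end{tabular}
\smallskip
\caption{The set $Z_\tau\cap\{u,v\}$ after a regular step at $e_\tau=uv$.}\label{tab:step}
\end{table}

The \emph{difference network} on $[0,m]$ has a copy of $V(G)$ as its set of positions at each time. Between $\tau-1$ and $\tau$, each vertex outside $e_\tau=uv$ is joined to its own copy by a one-input gate. The remaining gates depend on the type of $e_\tau$.
\begin{itemize}
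\item If $e_\tau$ is free, there are one-input gates from $u$ to $v$ and from $v$ to $u$.
\item If $e_\tau$ is covered, there are one-input gates from $u$ to $u$ and from $v$ to $v$.
\item If $e_\tau$ is mixed, there is one gate with inputs $u,v$, first output $u$ and second output $v$.
\end{itemize}
This network does not depend on $D$. A regular step is a \emph{collision} if $e_\tau$ is not mixed and both its endpoints lie in $Z_{\tau-1}$. By Table~\ref{tab:step}, in every regular step other than a collision, $Z_\tau$ is the successor of $Z_{\tau-1}$.

\begin{lemma}\label{lem:few}
If $|D|\le k$, then $|Z_\tau|\le2k$ for all $\tau$, and at most $2k$ steps are skipping steps or collisions.
\end{lemma}
\begin{proof}
There are at most $k$ skipping steps, and each increases the size of the set by at most two. A collision decreases it by two, and all other steps preserve it. As $Z_0=\emptyset$, there are at most $k$ collisions. \qed
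\end{proof}

\medskip
\noindent\textbf{Phase II: Covering Runs by Tracks}
\smallskip

The next lemma holds for every network. Its point is that the exponent of $M$ does not depend on $r$.

\begin{lemma}\label{lem:tracks}
Let $\NN$ be a network on $[0,m]$ with $M\geq m+1$ positions in total, and let $r\ge2$. In time $2^{\OO(r\log r)}M^{\OO(1)}$ one can compute a family $\PP$ of tracks of $\NN$ with the following property. For every run $Y$ with at most $r$ tokens on an interval $J$, there is a partition of $J$ into at most $(2r^3)^r$ intervals, on each of which $Y$ is a disjoint union of tracks from $\PP$ defined on that interval.
\end{lemma}

Every nonempty run contains a solo track. If we delete this track from the network, the other tokens form a run of a smaller network, which suggests an induction. However, naming the deleted track costs a factor of about $M$ at each of the $r$ levels. We avoid this cost by deleting many disjoint solo tracks at once, most of them unoccupied. A suitable set of tracks can be named cheaply. It does little harm, because a token that enters an unoccupied track stays there.

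Put $\lambda=\lfloor M^{1/r}\rfloor+1$, so that $M<\lambda^r\le2^rM$. For $0\le h\le r$, a \emph{block of height $h$} is an interval $\{j\lambda^h,\dots,(j+1)\lambda^h-1\}\subseteq[0,\lambda^r-1]$, where $j$ is an integer. The blocks form a $\lambda$-ary tree under inclusion. An interval is \emph{canonical} if it is a union of consecutive children of one block.

\begin{clm}\label{clm:canonical}
Every subinterval of $[0,m]$ is a disjoint union of at most $2r$ canonical intervals. Every time lies in at most $r\lambda^2$ canonical intervals.
\end{clm}
\begin{proof}
Partition the given interval $J$ into the maximal blocks of height less than $r$ that it contains. Those with a common parent form a canonical interval. Each such parent is either the root, or meets $J$ without being contained in it. In the latter case it contains an endpoint of $J$. So there are at most two parents of each height in $[r]$.

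For the second statement, a time lies in one block of each height in $[r]$. A canonical interval formed by children of that block is determined by its first and last child. \qed
\end{proof}

\noindent\emph{Deleting tracks.}
Let $\NN'$ be a network on a subinterval of $[0,m]$ with at most $M$ positions. For a position $y$, let $\Pre(y)$ be the set of positions, including $y$, from which a solo track of $\NN'$ leads to $y$. The \emph{rank} of $y$ is
\[
\lfloor\log_\lambda|\Pre(y)|\rfloor\in\{0,\dots,r-1\}.
\]
Along a solo track the sets $\Pre(y)$ grow, so the rank never decreases.

Let $I$ be a canonical interval within the interval of $\NN'$, and let $0\le c<r$. Consider the solo tracks on $I$ all of whose positions have rank $c$, and group them by their last position.

\begin{clm}\label{clm:group}
Each group has fewer than $\lambda$ tracks.
\end{clm}
\begin{proof}
The tracks of a group start at distinct positions of the same time. The sets $\Pre(\cdot)$ of these positions are pairwise disjoint, and each has size at least $\lambda^c$. All of them are contained in the set $\Pre(\cdot)$ of the common last position, which has size less than $\lambda^{c+1}$. \qed
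\end{proof}

Number the tracks in each group $1,2,\dots$ in a fixed way. For $i\in[\lambda]$, let $\Sigma(\NN',I,c,i)$ be the set of tracks that receive the number $i$. These tracks have distinct last positions, so they are pairwise disjoint. In particular, no two of them pass through the same gate.

For such a set $\Sigma$, let $\NN'-\Sigma$ be obtained by restricting $\NN'$ to $I$ and deleting all positions on tracks of $\Sigma$. A one-input gate visited by $\Sigma$ disappears. A two-input gate visited by $\Sigma$ loses one input and its first output, and becomes a one-input gate. Hence $\NN'-\Sigma$ is a network on $I$, and each of its tracks is a track of $\NN'$.

\smallskip
\noindent\emph{The family.}
We define \emph{derived networks} recursively. The only one of depth $0$ is $\NN$. Those of depth $d+1$ are the networks $\NN'-\Sigma(\NN',I,c,i)$, where $\NN'$ has depth $d$ and $I,c,i$ range over all the choices above. Let $\PP$ consist of all solo tracks, on all subintervals, of all derived networks of depth at most $r$. These are tracks of $\NN$, and $\PP$ is closed under restriction to subintervals.

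\begin{clm}\label{clm:count}
The family $\PP$ can be computed in time $2^{\OO(r\log r)}M^{\OO(1)}$.
\end{clm}
\begin{proof}
A derived network of depth $d\le r$ is specified by $d$ triples $(I,c,i)$. Their intervals are nested, so they share a time. There are at most $M$ choices for this time. Given it, Claim~\ref{clm:canonical} leaves at most $r\lambda^2\cdot r\cdot\lambda$ choices for each triple. The number of specifications of length $d$ is therefore at most
\[
M(r^2\lambda^3)^r\le(8r^2)^rM^4 .
\]
We enumerate them recursively. For one derived network, its children in the recursion and its at most $M^2$ solo tracks are computed in time polynomial in $M$ and $r$. \qed
\end{proof}

Lemma~\ref{lem:tracks} now follows from the case $p=r$ of the next claim.

\begin{clm}\label{clm:cover}
Let $0\le p\le r$, let $\NN'$ be a derived network of depth at most $r-p$, and let $Y$ be a run of $\NN'$ on $J$ with at most $p$ tokens. Then $J$ has a partition into at most $(2r^3)^p$ intervals, on each of which $Y$ is a disjoint union of tracks from $\PP$ defined on that interval.
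\end{clm}
\begin{proof}
We use induction on $p$. There is nothing to prove if $Y$ has no tokens. Otherwise, let $P$ be the solo track on $J$ that starts at some position of $Y$ at the first time of $J$. Then $P\subseteq Y$. Cut $J$ into at most $r$ intervals on which the rank along $P$ is constant, and cut each of these into at most $2r$ canonical intervals.

Fix one resulting interval $I$, and let $c$ be the rank of $P$ on $I$. By Claim~\ref{clm:group}, the restriction of $P$ to $I$ belongs to $\Sigma=\Sigma(\NN',I,c,i)$ for some $i\in[\lambda]$. Call a track of $\Sigma$ \emph{occupied} at time $\tau$ if its position at that time lies in $Y_\tau$. An occupied track stays occupied, and the number of occupied tracks is always between $1$ and $p$. So $I$ splits into at most $r$ intervals on which the set of occupied tracks is constant.

Fix one such interval $I'$. On $I'$, the part of $Y$ that lies on $\Sigma$ is a disjoint union of solo tracks of $\NN'$, and these belong to $\PP$. Let $Y'$ be the remaining part of $Y$ on $I'$. It has at most $p-1$ positions at each time.

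We show that $Y'$ is a run of $\NN'-\Sigma$. Gates not visited by $\Sigma$ are unchanged, and visited one-input gates contain no position of $Y'$. So consider a visited gate between two times of $I'$, with inputs $x_1,x_2$, first output $y_1$ and second output $y_2$, where $x_1$ and $y_1$ lie on a track of $\Sigma$. In $\NN'-\Sigma$ it is the one-input gate from $x_2$ to $y_2$. If $y_2\in Y$, then both inputs lie in $Y$, so $x_2\in Y$. Conversely, let $x_2\in Y$. Then $y_1\in Y$. No track becomes occupied within $I'$, so $x_1\in Y$ as well, and hence $y_2\in Y$. This is the required behavior.

The network $\NN'-\Sigma$ has depth at most $r-(p-1)$. By induction, $I'$ splits into at most $(2r^3)^{p-1}$ intervals on which $Y'$ is a disjoint union of tracks from $\PP$. On each of them, we add the restrictions of the occupied tracks of $\Sigma$. In total there are at most $r\cdot2r\cdot r\cdot(2r^3)^{p-1}=(2r^3)^p$ intervals. \qed
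\end{proof}

\medskip
\noindent\textbf{Phase III: Guessing and Verifying the Tracks}
\smallskip

Apply Lemma~\ref{lem:tracks} to the difference network with $r=2k$, and let $\PP$ be the resulting family. Put $g=(2k+1)(2r^3)^r$.

A \emph{certificate} consists of a partition of $[0,m]$ into at most $g$ intervals and, for each interval, a list of at most $r$ tracks from $\PP$ defined on it. In addition, each step between two consecutive intervals is labeled \emph{regular} or \emph{skipping}. Let $Y_\tau$ be the set of vertices that the listed tracks occupy at time $\tau$. We require the following.
\begin{enumerate}
\item[(a)] Any two tracks in a list are disjoint. Moreover, they do not occupy the two endpoints of a non-mixed edge $e_\tau$ at time $\tau-1$, whenever $\tau-1$ and $\tau$ both lie in their interval.
\item[(b)] Whenever a track passes through a gate to its second output, another track in the same list passes through that gate to its first output.
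\item[(c)] We have $Y_0=\emptyset$. At each step between two intervals, $Y_\tau$ arises from $Y_{\tau-1}$ by the rule that the label names. At most $k$ labels are \emph{skipping}.
\item[(d)] We have $|Y_m\setminus V(\mu)|-|Y_m\cap V(\mu)|\ge2t$.
\end{enumerate}

\begin{lemma}\label{lem:certificate}
The instance of \asm\ is a \textsc{Yes}-instance if and only if it has a certificate.
\end{lemma}
\begin{proof}
In the forward direction, take $D$ with $|D|\le k$ and $|\eta_D|\ge|\mu|+t$. Cut $[0,m]$ at all skipping steps and collisions. By Lemma~\ref{lem:few}, this gives at most $2k+1$ intervals, and on each of them the sets $Z_\tau$ form a run with at most $r$ tokens. Cut each interval further by Lemma~\ref{lem:tracks}, and list the tracks that the lemma provides. Label a step between intervals \emph{skipping} exactly when its edge lies in $D$.

Now $Y_\tau=Z_\tau$ for all $\tau$. Condition (a) holds because no collision lies inside an interval. Condition (b) holds because the successor of a set contains the second output of a gate only if it also contains the first. Condition (c) is clear, and (d) follows from~\eqref{eq:size}.

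In the reverse direction, take a certificate and consider a gate inside an interval. If $j$ tracks enter it, then they leave through $j$ distinct outputs, by (a). By (b), these are the first $j$ outputs. So $Y_\tau$ is the successor of $Y_{\tau-1}$ inside each interval. As (a) excludes collisions, all these steps follow Table~\ref{tab:step}.

Let $D$ be the set of edges whose steps are labeled \emph{skipping}. By (c) and induction on $\tau$, the set $Y_\tau$ equals the set $Z_\tau$ defined by $D$. Thus $|\eta_D|\ge|\mu|+t$ by (d) and~\eqref{eq:size}. By Proposition~\ref{prop:greedy}, $\eta_D$ has at most $|D|\le k$ blocking edges. \qed
\end{proof}

It remains to express the existence of a certificate by a short sentence. The only difficulty is (b), which quantifies over all gates. We replace it by an equation between counts. For tracks $P,P'$ on the same interval, let $\sigma(P)$ be the number of gates at which $P$ takes the second output. Let $\sigma(P,P')$ be the number of those gates at which $P'$ takes the first output. Under (a), at most one track of a list occupies any position. Hence (b) is equivalent to
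\begin{equation}\label{eq:count}
\sum_{P'\ne P}\sigma(P,P')=\sigma(P)\qquad\text{for every listed track }P,
\end{equation}
where $P'$ ranges over the list that contains $P$. If~\eqref{eq:count} holds, then all its partial sums lie in $[0,m]$.

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:member}.}
If $t>k$, then (d) fails because $|Y_m|\le2k$, and we answer \textsc{No}. So let $t\le k$. We build a structure with universe $\PP\uplus V(G)\uplus[0,m]$ and the following relations, each of arity at most three:
\begin{itemize}
\item unary relations for $\{0\}$, $\{m\}$ and $V(\mu)$;
\item the successor and addition relations on $[0,m]$;
\item for each of the three edge types, the triples $(\tau,u,v)$ such that $e_\tau=uv$ has this type, with the endpoints named as in Phase~I;
\item the triples $(P,\tau,v)$ such that $P$ starts at time $\tau$ in vertex $v$, and the triples such that $P$ ends at time $\tau$ in vertex $v$;
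\item the order relation on $[0,m]$, and the pairs of tracks on a common interval that satisfy (a);
\item the pairs $(P,\sigma(P))$ and the triples $(P,P',\sigma(P,P'))$.
\end{itemize}
By Lemma~\ref{lem:tracks}, this takes time $2^{\OO(k\log k)}N^{\OO(1)}$.

The \emph{shape} of a certificate records the number of intervals, the lengths of the lists, and the labels. The number of shapes is bounded by a computable function of $k$. Fix a shape with at most $k$ skipping labels. We existentially quantify
\begin{itemize}
\item the first and last time of each interval;
\item the listed tracks, together with their first and last vertices;
\item the endpoints of the edge $e_\tau$ at each step between intervals;
\item all terms and partial sums in~\eqref{eq:count}.
\end{itemize}
The relations above then state directly that the intervals partition $[0,m]$, that the tracks are defined on them, and that (a) and~\eqref{eq:count} hold.

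Each set $Y_\tau$ that occurs in (c) or (d) is given by at most $r$ vertex variables, which take distinct values by (a). A step at $e_\tau=uv$ requires that two such sets agree outside $\{u,v\}$ and that their intersections with $\{u,v\}$ obey a fixed finite table. This is a Boolean combination of equalities and edge-type atoms. Likewise, (d) is a Boolean combination of atoms for $V(\mu)$.

The disjunction over all shapes is equivalent to an existential sentence whose length is bounded by a computable function of $k$. By Lemma~\ref{lem:certificate}, the structure satisfies it exactly when the given instance is a \textsc{Yes}-instance. Proposition~\ref{prop:mc} completes the proof. \qed

\smallskip
Corollary~\ref{cor:complete} follows from Theorems~\ref{thm:hard} and~\ref{thm:member}. This section never used that $G$ is bipartite, so Theorem~\ref{thm:member} also holds for roommates instances with acyclic preferences.

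\section{Conclusion}

We determined the parameterized complexity of \asm\ under master lists, and more generally under acyclic preferences. The problem is \Wone-complete with respect to the number of blocking edges. The hardness is already present for one additional pair and lists of length three, where it also excludes approximation within $N^{1-\varepsilon}$. Three questions remain.
\begin{itemize}
\item Does \asm\ belong to \Wone\ for arbitrary preferences? Our proof needs one linear order in which all edges are decided, and cyclic preferences provide no such order.
\item For bounded degree, the coefficient of $k$ in the optimal exponent lies between that of \textsc{Clique} and $1$. Which value is correct?
\item The sentence in the proof of Theorem~\ref{thm:member} has a number of variables that is exponential in $k$. Is there a reduction to \textsc{Clique} that increases the parameter only linearly?
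\end{itemize}

\end{document}
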